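\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator{\ImPart}{Im}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step~#1: #2.}\ }

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Hypertight non-fillable contact manifolds]{A short proof of the
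Massot--Niederkr\"uger--Wendl theorem on hypertight non-fillable contact
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massot, Niederkr\"uger and Wendl found analogues in all dimensions of the tight
contact structures on the $3$-torus. They are hypertight and homotopic, no two
are contactomorphic, and only the first is strongly fillable. We give a short
proof of this theorem. Fillings are excluded by taking a cyclic cover inside a
closed symplectic manifold built from a Hilbert modular variety. The structures
are distinguished by a winding number, which is controlled by generating
functions. Neither contact surgery nor contact homology is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The contact structures $\ker(\cos ks\,d\theta+\sin ks\,dt)$ on $\TT^3$ are all
homotopic as plane fields, and their Reeb flows have no contractible closed
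orbits. Nevertheless the integer $k\ge1$ can be recovered from the contact
structure, by work of Giroux \cite{Gir99} and Kanda \cite{Kan97}, and
Eliashberg \cite{Eli96} proved that a strong symplectic filling exists only when
$k=1$. Massot, Niederkr\"uger and Wendl showed that the same picture occurs in
every dimension.

\begin{maintheorem}[{\cite[Theorem~A]{MNW13}}]\label{thm:main}
Let $(s,t)$ be the coordinates on $\TT^2=(\RR/2\pi\ZZ)\times(\RR/\ZZ)$. For
every $n\ge0$ there is a closed $(2n+1)$-manifold $M$ with contact forms
$\alpha_+$ and $\alpha_-$ such that
\[
  \lambda_k=\frac{1+\cos ks}{2}\,\alpha_+ +\frac{1-\cos ks}{2}\,\alpha_-
  +\sin ks\;dt
\]
is a contact form on $V=\TT^2\times M$ for each integer $k\ge1$, and the
structures $\xi_k=\ker\lambda_k$ satisfy the following.
\begin{enumerate}
\item The Reeb vector field of $\lambda_k$ has no contractible closed orbit.
\item The $\xi_k$ are homotopic as almost contact structures, and no two of them
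are contactomorphic.
\item $(V,\xi_k)$ is strongly fillable if and only if $k=1$.
\end{enumerate}
\end{maintheorem}

Two assertions here are difficult: that there is no filling for $k\ge2$, and
that there is no contactomorphism. In \cite{MNW13} the first is deduced from a
general filling obstruction. This requires ideal Liouville domains, a handle
attachment that produces weak fillings, and a polyfold perturbation of a moduli
space of spheres with boundary. The second comes from a Morse--Bott computation
of cylindrical contact homology. The filling obstruction has since been
interpreted in Symplectic Field Theory by Moreno \cite{Mor18} and Zhou
\cite{Zho26}. Our aim is to prove Theorem~\ref{thm:main} without this apparatus.
We use examples from \cite{MNW13} but none of its results, and we do not recover
its general obstruction or its theorems on weak fillings.

For the first assertion we go back to Eliashberg's argument in \cite{Eli96},
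which takes a cyclic cover of the complement of a Lagrangian torus in $\RR^4$.
The manifold $M$ is a cusp cross-section of a Hilbert modular variety, as was
pointed out in \cite[\S7.4]{MNW13}. We observe that the double of this variety
is a \emph{closed} symplectic manifold $Y$ containing $M$. The submanifold
$(\text{equator})\times M\subset\Sph^2\times Y$ can then play the role of the
torus. A filling of $\xi_k$ closes up the $k$-fold cover of its complement, and
the result contains $k$ families of small spheres in different homology classes.
Holomorphic curves rule this out, in the manner of McDuff \cite{McD91}.

For the second assertion we use that a cover of $(V,\xi_k)$ is a $1$-jet bundle.
Given a contactomorphism from $\xi_l$ to $\xi_k$, we transport an explicit
positive flow for $\xi_l$ and apply it to the zero section. Over a suitable
circle, the resulting Legendrian eventually winds around the zero section a
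number of times congruent to $-k$ modulo $l$. Morse theory forces this number to
vanish, so $l$ divides $k$. The use of generating functions for positive
isotopies is due to Colin, Ferrand and Pushkar \cite{CFP17} and to Chernov and
Nemirovski \cite{CN10}, following Viterbo \cite{Vit92}. The winding number is a
substitute for the twisting of Legendrian curves used in dimension three.

Beyond textbook material, the proof rests on three standard results, each stated
where it is used: the description of Hilbert modular cusps, the existence of
genus zero Gromov--Witten invariants of closed symplectic manifolds, and
Chekanov's theorem on generating functions. The second of these allows us to
treat fillings that are not semipositive. The argument includes the case $n=0$.

\subsection*{Organization}
In \S\ref{sec:examples} we construct $M$ and $Y$ and check the elementary parts
of Theorem~\ref{thm:main}. Non-fillability is proved in \S\ref{sec:fillings},
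and the structures are distinguished in \S\ref{sec:distinguish}. The last two
sections are independent of each other.

\subsection*{Notation}
We write $P=(0,\infty)^n$, with coordinates $p=(p_1,\dots,p_n)$. For $n=0$ this
is a point, empty sums are $0$ and empty products are $1$. A \defin{strong
filling} of $(V,\xi)$ is a compact symplectic manifold with boundary $V$ whose
symplectic form has a primitive near $V$ that restricts to a contact form for
$\xi$ and whose dual vector field points outward. Contactomorphisms are not
required to preserve orientations or co-orientations.

\section{The examples}\label{sec:examples}

\subsection{Hilbert modular cusps}

Fix a totally real number field $K$ of degree $n+1$, for instance a subfield of
$\QQ(\cos(2\pi/\ell))$ for a prime $\ell\equiv1 \bmod 2n+2$. Let
$\Gamma\subset\SL_2(\mathcal{O}_K)$ be the group of matrices congruent to the
identity modulo~$3$. It is torsion free, and through the real embeddings of $K$
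it acts freely and properly on the product $\HH^{n+1}$ of upper half-planes,
whose coordinates we call $z_0,\dots,z_n$. We need the following classical facts
about $X=\HH^{n+1}/\Gamma$; see \cite[Chapter~I]{Fre90} or
\cite[Chapter~I]{vdG88}.
\begin{itemize}
\item[(a)] Outside a compact set, $X$ consists of finitely many disjoint ends,
the \defin{cusps}. After a change of coordinates in $\SL_2(K)$, the $j$-th cusp
is $\{\prod\ImPart z_i>1/\delta\}/\Gamma_j$ for some $\delta>0$. The group
$\Gamma_j$ consists of maps $z_i\mapsto\varepsilon_iz_i+b_i$ with $b_i\in\RR$,
$\varepsilon_i>0$ and $\prod\varepsilon_i=1$, and it acts cocompactly on the
level sets of $\prod\ImPart z_i$.
\item[(b)] For the cusp at infinity this group is $L\ltimes U$ or, with the
normal subgroup written first, $L\rtimes U$. Here $L=3\mathcal{O}_K$ is a
lattice of translations of $\RR^{n+1}$, and $U$, the group of squares of units
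congruent to $1$ modulo~$3$, is a lattice in the group
$\{\varepsilon_i>0,\ \prod\varepsilon_i=1\}\cong\RR^n$ of diagonal matrices.
\end{itemize}

In each cusp put $\theta_i=\RealPart z_i$, $p_i=1/\ImPart z_i$ and
$u=p_0p_1\cdots p_n$. In the coordinates $(u,p,\theta)$ the cusp becomes
$(0,\delta)\times M_j$, where $M_j=(P\times\RR^{n+1})/\Gamma_j$ is a closed
manifold. The $1$-forms
\[
  \alpha_0=\frac{d\theta_0}{p_1\cdots p_n},\qquad
  \alpha'=\sum_{i=1}^np_i\,d\theta_i
\]
descend to $M_j$. On all of $\RR\times M_j$ we set $\beta=u\,\alpha_0+\alpha'$.
If we use $p_0=u/(p_1\cdots p_n)$ as a local coordinate, now of arbitrary sign,
then $\beta=\sum_{i=0}^np_i\,d\theta_i$. Hence $d\beta$ is symplectic, and its
Liouville vector field $\sum p_i\p_{p_i}$ is transverse to $\{u=\pm1\}$.

Let $M$ be the manifold $M_j$ of the cusp at infinity. By the last remark,
$\alpha_\pm=\alpha'\pm\alpha_0$ are contact forms on $M$. With this choice,
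\begin{equation}\label{eq:lambda}
  \lambda_k=\sin ks\;dt+\cos ks\;\alpha_0+\alpha' .
\end{equation}
The involution $(t,\theta)\mapsto(-t,-\theta)$ of $V$ changes the sign of
$\lambda_k$. We may therefore assume that all fillings and contactomorphisms
respect co-orientations.

\begin{proposition}\label{prop:double}
Some closed connected symplectic manifold $Y$ contains
$((-\delta,\delta)\times M,d\beta)$ as an open subset.
\end{proposition}

\begin{proof}
The hyperbolic area forms $\omega_i=dp_i\wedge d\theta_i$ are invariant under
$\SL_2(\RR)^{n+1}$. They descend to $X$ and have the same expression in every
cusp. Let $X_\pm$ be $X$ with the symplectic form
$\pm\omega_0+\omega_1+\dots+\omega_n$, which equals
$d(\pm u\,\alpha_0+\alpha')$ in the cusps. The map $(u,m)\mapsto(\pm u,m)$
identifies the $j$-th cusp of $X_\pm$ symplectically with one half of
$((-\delta,\delta)\times M_j,d\beta)$. Gluing these pieces to $X_+\sqcup X_-$,
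one for each $j$, gives $Y$.
\end{proof}

As a smooth manifold, $Y$ is the double of the Borel--Serre compactification of
$X$ \cite{BS73}.

\subsection{Elementary properties}\label{subsec:elementary}

The filling of $\xi_1$ is the one from \cite[\S8.3]{MNW13}. On
$\RR^2\times(\RR/\ZZ)\times M$, with coordinates $(\tau,u)$ on the first factor
and $t$ on the second, consider the Liouville form $\mu=\tau\,dt+\beta$. Its
Liouville flow is complete, and at time $\log c$ it multiplies $\mu$ and $\tau$
by $c$, and $u$ by $c^{n+1}$. Thus
\begin{equation}\label{eq:Dc}
  D_c=\bigl\{(\tau/c)^2+(u/c^{n+1})^2\le1\bigr\}
\end{equation}
is a Liouville domain. Setting $(\tau,u)=(\sin s,\cos s)$ identifies
$(\p D_1,\mu)$ with $(V,\lambda_1)$, so the flow identifies $(\p D_c,\mu)$ with
$(V,c\lambda_1)$. In particular $\xi_1$ is a strongly fillable contact
structure. The form $\lambda_k$ is the pullback of $\lambda_1$ under
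$s\mapsto ks$, so it is contact too.

The universal cover of $V$ is $\widetilde V=\RR^{n+3}\times P$, with coordinates
$(s,q)$ on $\RR^{n+3}$, where $q=(t,\theta_0,\dots,\theta_n)$. There
\[
  \lambda_k=f_k\cdot dq,\qquad
  f_k(s,p)=\Bigl(\sin ks,\ \frac{\cos ks}{p_1\cdots p_n},\ p_1,\dots,p_n\Bigr).
\]
The contact condition says that $f_k$ and its $n+1$ partial derivatives form a
basis of $\RR^{n+2}$. So for any function $h(s,p)$ there is a unique
$v(s,p)\in\RR^{n+2}$ with
\begin{equation}\label{eq:hamiltonian}
  f_k\cdot v=h,\qquad df_k\cdot v=dh .
\end{equation}
By Cartan's formula $v\cdot\p_q$ preserves $\lambda_k$, so it is the contact
vector field with Hamiltonian $h$. Its time $R$ flow is $q\mapsto q+Rv(s,p)$.
Taking $h=1$, we see that the Reeb orbits in $\widetilde V$ are straight lines.
This proves part~(1) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:homotopy}
The $\xi_k$ are homotopic as almost contact structures.
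\end{lemma}

\begin{proof}
As in \cite[\S8.1]{MNW13}, we deform $\lambda_k$ towards $ds$. For $r\in[0,1]$
let
\[
  \lambda^r=r\lambda_k+(1-r)\,ds,\qquad
  \omega^r=r\,d\lambda_k+(1-r)(dt\wedge\alpha_0+d\alpha').
\]
The pair $(\lambda^0,\omega^0)$ does not depend on $k$, so it suffices to show
that $\lambda^r\wedge(\omega^r)^{n+1}$ never vanishes. With $x_i=\log p_i$ and
$\gamma_i=p_i\,d\theta_i-r\cos ks\;\alpha_0$ for $1\le i\le n$, we have
\begin{align*}
  \lambda^r&=(1-r)\,ds+r\sin ks\;dt+r(1+nr)\cos ks\;\alpha_0
     +r\textstyle\sum\gamma_i,\\
  \omega^r&=rk\,ds\wedge(\cos ks\;dt-\sin ks\;\alpha_0)+(1-r)\,dt\wedge\alpha_0
     +\textstyle\sum dx_i\wedge\gamma_i .
\end{align*}
Hence $\lambda^r\wedge(\omega^r)^{n+1}$ is the volume form
$ds\wedge dt\wedge\alpha_0\wedge(d\alpha')^n$ multiplied by
\[
  (n+1)\bigl((1-r)^2+kr^2(1+nr\cos^2ks)\bigr)>0. \qedhere
\]
\end{proof}

\section{Cyclic covers and non-fillability}\label{sec:fillings}

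\subsection{Small spheres in closed symplectic manifolds}

We use the following foundational result; see \cite{FO99,LT98} or
\cite[\S\S5 and~9]{Par16}.

\begin{theorem}\label{thm:GW}
Let $(Z,\omega)$ be a closed symplectic manifold, $J$ a compatible almost
complex structure and $A\in H_2(Z;\ZZ)$. The space $\Mbar$ of genus zero stable
$J$-holomorphic maps in the class $A$ with one marked point carries a rational
virtual fundamental class of degree $\dim Z+2c_1(A)-4$. On the open subset of
embedded Fredholm regular spheres, this class restricts to the ordinary
fundamental class.
\end{theorem}

\begin{lemma}\label{lem:spheres}
Let $B\subset\CC^{n+1}$ be the closed ball of radius $r$, and give $\Sph^2$ the
standard area form of total area $a<\pi r^2/4$. If a closed connected symplectic
$(2n+4)$-manifold $Z$ contains two disjoint symplectic copies of
$\Sph^2\times B$, then the fibers $\Sph^2\times\{b\}$ of the two copies are
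homologous in $Z$.
\end{lemma}

\begin{proof}
Choose a compatible $J$ that is the standard product structure on both copies.
Let $O_1,O_2\subset Z$ be the two copies of $\Sph^2\times\{|b|<r/2\}$. We claim
that a genus zero stable curve of area $a$ that meets $O_1\cup O_2$ is a fiber.

Such a curve has a nonconstant component $w\colon\CC P^1\to Z$ through a point
of some fiber $\Sph^2\times\{b\}$ with $|b|<r/2$. Let $\Omega$ be the
corresponding connected component of
$w^{-1}(\Sph^2\times\operatorname{int}B)$. Projecting gives a proper holomorphic
map $\Omega\to\operatorname{int}B$ through $b$. If it were nonconstant, its area
would be at least $\pi(r/2)^2>a$ by Lelong's inequality. So it is constant,
$\Omega$ is both open and closed, and $w$ is a branched cover of the fiber. As
the fiber already has area $a$, the cover has degree one and there is no other
nonconstant component. This proves the claim.

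Let $A$ be the class of the fibers in the first copy, so $c_1(A)=2$. The fibers
are Fredholm regular, since their normal bundles are holomorphically trivial. By
the claim, the evaluation map $\ev\colon\Mbar\to Z$ is a diffeomorphism over
$O_1$. Theorem~\ref{thm:GW} gives $\ev_*[\Mbar]^{\mathrm{vir}}=\pm[Z]$, so $\ev$
is surjective. Hence some curve in the class $A$ meets $O_2$, and by the claim
it is a fiber of the second copy.
\end{proof}

\subsection{The covering argument}

\begin{proposition}\label{prop:nonfillable}
For $k\ge2$, the contact manifold $(V,\xi_k)$ has no strong filling.
\end{proposition}

\begin{proof}
Let $Y$ be as in Proposition~\ref{prop:double} and write $M$ for
$\{0\}\times M\subset Y$. Choose a closed Darboux ball $B\subset Y\setminus M$
of some radius $r$, and give $\Sph^2$ area $a<\pi r^2/4$. Denote the north pole
by $\infty$.

\step{1}{Embedding the filling of $\xi_1$}
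Near the equator the area form is $d\tau\wedge dt$, where $t\in\RR/\ZZ$ and
$\tau\le0$ on the southern hemisphere. So near $(\text{equator})\times M$ the
symplectic form of $\Sph^2\times Y$ is $d\mu$. For small $c$, the domain $D_c$
of \eqref{eq:Dc} is therefore a tubular neighborhood of
$(\text{equator})\times M$, disjoint from $\Sph^2\times B$ and from
$\{\infty\}\times Y$. The complement $E$ of its interior is a compact connected
symplectic manifold with concave boundary $(V,c\lambda_1)$.

\step{2}{Passing to a cover}
The intersection $\Delta$ of $E$ with $(\text{southern hemisphere})\times M$ is
a compact hypersurface, co-oriented by $\p_u$, whose boundary is
$\{s=-\pi/2\}\subset\p E$. Cut $E$ along $\Delta$ and glue $k$ copies of the
result cyclically. This gives a $k$-fold cover $E_k\to E$ that restricts to
$s\mapsto ks$ on the boundary. Thus $E_k$ is connected and has concave boundary
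$(V,c\lambda_k)$.

The sets $\Sph^2\times B$ and $\{\infty\}\times Y$ miss $\Delta$, so each of
them has one lift in each of the $k$ copies. The lift of $\{\infty\}\times Y$ in
the first copy is a closed oriented submanifold. It meets a fiber
$\Sph^2\times\{b\}$ of the first copy transversely in one point, and it is
disjoint from the fibers of the second copy.

\step{3}{Closing up}
Suppose that $W$ is a strong filling of $(V,\xi_k)$, which we may take to be
connected. After scaling down its symplectic form and attaching a piece of the
symplectization, we may assume that it induces the contact form $c\lambda_k$.
Then $Z=W\cup_VE_k$ is a closed connected symplectic manifold. By
Lemma~\ref{lem:spheres}, the fibers of the first two lifts of $\Sph^2\times B$
are homologous in $Z$. This contradicts the intersection numbers found in
Step~2.
\end{proof}

\section{Generating functions and contactomorphisms}\label{sec:distinguish}

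\subsection{Two lemmas from Morse theory}

Let $B$ be a closed manifold. A smooth function $S(b,\eta)$ on $B\times\RR^N$,
or a smooth family $S_R$ of such functions with $R$ in a compact interval, is
\defin{quadratic at infinity} if it equals a fixed nondegenerate quadratic form
$Q(\eta)$ outside a compact set. This property survives restriction to a closed
submanifold of $B$. We write $\{S\le-\infty\}$ for a very negative sublevel set,
and put
\[
  H(S,a)=H_*\bigl(\{S\le a\},\{S\le-\infty\};\QQ\bigr).
\]
If $a$ lies below all critical values, then $H(S,a)=0$. If it lies above them
all, then $H(S,a)$ is the homology of $B$ up to a degree shift, and so is
nonzero. We equip the $1$-jet bundle $J^1B$ with the contact form $dz-y\,db$.

\begin{theorem}[Chekanov \cite{Che96}, see also \cite{Cha95}]\label{thm:Chekanov}
For every Legendrian isotopy $\Lambda_R\subset J^1B$, $0\le R\le T$, starting at
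the zero section, there is a family $S_R$, quadratic at infinity, such that
$\p_\eta S_R$ is transverse to zero and
$(b,\eta)\mapsto(b,\,y=\p_bS_R,\,z=S_R)$ maps $\{\p_\eta S_R=0\}$
diffeomorphically onto $\Lambda_R$.
\end{theorem}

By the chain rule, the value of $\p_RS_R$ at a point of $\{\p_\eta S_R=0\}$ is
the value of the contact form on the velocity of the isotopy. The next lemma is
a variant of the monotonicity of minimax values in \cite{Vit92,CN10,CFP17}.

\begin{lemma}\label{lem:vanishing}
Let $S_R$, $R_0\le R\le T$, be quadratic at infinity, with $\p_RS_R>\kappa>0$ at
all critical points of $S_R$. Suppose that $a$ is a regular value of every $S_R$
and that all critical values of $S_{R_0}$ exceed $a'=a-\kappa(T-R_0)$. Then
$H(S_{R_0},a)=0$.
\end{lemma}

\begin{proof}
For a large constant $m$ we have $\p_RS_R+m|\nabla S_R|^2>\kappa$ everywhere.
The flow $\psi_R$ of $m\nabla S_R$, starting from the identity at time $R_0$, is
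complete and satisfies
\[
  S_{R_0}\circ\psi_R^{-1}\le S_R-\kappa(R-R_0).
\]
Since $a$ stays regular, there is also an isotopy $\rho_R$, starting from the
identity and supported near the level $a$, that carries $\{S_{R_0}\le a\}$ to
$\{S_R\le a\}$. Then $\psi_R^{-1}\circ\rho_R$ is a homotopy of self-maps of the
pair $(\{S_{R_0}\le a\},\{S_{R_0}\le-\infty\})$. It starts at the identity and
ends at a map into $\{S_{R_0}\le a'\}$. So the identity of $H(S_{R_0},a)$
factors through $H(S_{R_0},a')=0$.
\end{proof}

\begin{lemma}\label{lem:winding}
Let $F(s,\eta)$ be quadratic at infinity on $(\RR/2\pi\ZZ)\times\RR^N$, and let
$\Sigma=\{\p_\eta F=0\}$. Suppose that $F+i\,\p_sF$ has no zero on $\Sigma$ and
is homotopic to $e^{ids}$ as a map $\Sigma\to\CC^*$, where $d\in\ZZ$. Then the
Euler characteristic of $H(F,0)$ is $\pm d$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is compact, and small compactly supported perturbations of $F$
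affect neither the hypothesis nor $H(F,0)$. We may thus assume that $F$ is Morse
and that $\p_\eta F$ is transverse to zero. Orient the closed $1$-manifold
$\Sigma$ as the zero set of $\p_\eta F$. Its projection to the circle has the
same degree as the linear map $dQ$, namely $\pm1$. So $F+i\,\p_sF$ has winding
number $\pm d$ along $\Sigma$.

This winding number is also the signed number of crossings of the negative real
axis. The crossings are the critical points of $F$ with negative value. By the
choice of orientation, the sign of a crossing is, up to a global sign, that of
the Jacobian of $(\p_sF,\p_\eta F)$, which is $(-1)^{\mathrm{index}}$. The sum
of these signs is the Euler characteristic of $H(F,0)$.
\end{proof}

\subsection{A divisibility obstruction}

\begin{proposition}\label{prop:divides}
If there is a contactomorphism $(V,\xi_l)\to(V,\xi_k)$, then $l$ divides $k$.
\end{proposition}

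\begin{proof}
Let $\varphi\colon\widetilde V\to\widetilde V$ be a lift of the
contactomorphism. We may assume that it preserves co-orientations.

\step{1}{The linear part of $\varphi$}
The deck group $\pi_1(V)=\ZZ^2\times(L\rtimes U)$ contains the lattice
$G=2\pi\ZZ\times\ZZ\times L$ of translations of $\RR^{n+3}$. For $n=0$ this is
the whole group. For $n\ge1$, the group $U$ acts trivially on the $(s,t)$-plane,
and it acts on the lines $\RR\p_{\theta_i}$ by distinct nontrivial characters.
The commutator subgroup of $\pi_1(V)$ then has finite index in $L$, and its
centralizer is $G$. In both cases $G$ is a characteristic subgroup.

So $\varphi$ induces an automorphism of $G$, which extends to a linear
automorphism $A$ of $\RR^{n+3}$ normalizing $U$. If $n\ge1$, it follows that
\begin{equation}\label{eq:permutes}
  \text{$A$ preserves the $(s,t)$-plane and permutes the lines
  $\RR\p_{\theta_0},\dots,\RR\p_{\theta_n}$.}
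\end{equation}
For $w\in\RR^{n+3}$ we can write $\varphi(w,p)=(Aw+e(w,p),\,p'(w,p))$, where $e$
and $p'$ are $G$-periodic in $w$. In particular, they stay in compact sets when
$p$ does. The same holds for $\varphi^{-1}$. We denote by $\bar A$ the map $A$
followed by the projection $(s,q)\mapsto q$.

\step{2}{A jet bundle}
Let $\widehat V$ be the quotient of $\widetilde V$ by $s\mapsto s+2\pi$. Since
$f_k$ and its partial derivatives form a basis, the functions $z=f_k\cdot q$ and
$y=df_k\cdot q$ identify $(\widehat V,\lambda_k)$ with the $1$-jet bundle of
$(\RR/2\pi\ZZ)\times P$. The zero section is $\{q=0\}$. Let $C$ be the circle
$\{p=(1,\dots,1)\}$ in the base, and let $y_s$ be the $ds$-component of $y$.
Over $C$ we have
\begin{equation}\label{eq:zeta}
  \zeta:=z+\frac ik\,y_s=e^{-iks}(\theta_0+it)+\theta_1+\dots+\theta_n .
\end{equation}
We identify the plane $\Pi$ spanned by $\p_{\theta_0}$ and $\p_t$ with $\CC$ by
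means of $\theta_0+it$.

\step{3}{Positive isotopies of the zero section}
Let $v$ be one of the vector fields $\p_{\theta_1},\dots,\p_{\theta_n}$, or the
$\Pi$-valued field
\[
  v_0=\frac{\nu}{|\nu|},\qquad\text{where }\ 
  \nu=\frac{\cos ls}{p_1\cdots p_n}+i\sin ls .
\]
In each case $f_l\cdot dv=0$ and $f_l\cdot v>0$. By \eqref{eq:hamiltonian}, $v$
is a contact vector field for $\xi_l$ with a positive Hamiltonian $h(s,p)$.

Choose a compact set $P_0\subset P$ with
$\varphi^{-1}\{p=(1,\dots,1)\}\subset\RR^{n+3}\times P_0$. Multiply $h$ by a
compactly supported function of $p$ that equals $1$ near $P_0$. The flow of the
new Hamiltonian still preserves $(s,p)$ and commutes with $G$. Conjugating it by
$\varphi$ gives a contact flow for $\xi_k$ that commutes with $G$ and is the
identity for $p$ outside a compact set. Its Hamiltonian with respect to
$\lambda_k$ is $G$-periodic and positive over $C$, so it exceeds some $\kappa>0$
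there. Let $\Lambda_R\subset\widehat V$ be the image of the zero section under
this flow at time $R\ge0$.

Consider a point $x\in\Lambda_R$ over $C$, and the point $x_0$ of the zero
section from which it came. Lift the trajectory between them to $\widetilde V$.
Then $\varphi^{-1}(x)$ and $\varphi^{-1}(x_0)$ lie over $P_0$ and differ by the
translation $Rv(\varphi^{-1}x)$. Since $q(x_0)=0$, Step~1 gives
\begin{equation}\label{eq:drift}
  q(x)=R\,\bar A\,v(\varphi^{-1}x)+O(1),
\end{equation}
with an error bounded independently of $x$ and $R$.

Regard $P$ as an open subset of $\TT^n$, and extend each $\Lambda_R$ by the zero
section. For any $T$, Theorem~\ref{thm:Chekanov} provides generating functions
$S_R$, $0\le R\le T$. Over $C$ they satisfy $\p_RS_R>\kappa$ wherever
$\p_\eta S_R=0$. If we restrict $S_R$ to the fiber over a point of $C$, its
critical values are the values of $z$ on $\Lambda_R$ over that point. If we
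restrict it to $C\times\RR^N$, they are the real values of $\zeta$ on
$\Lambda_R$ over $C$.

\step{4}{$\bar A$ restricts to an automorphism of $\Pi$}
Fix a point $s_0\in C$, and view $z=\RealPart\zeta$ over that point as a linear
function of $q$. We claim that it cannot vanish on $\bar Av$ for all values of
the field $v$. If it did, then by \eqref{eq:drift} there would be a constant $a$
with $z<a$ on every $\Lambda_R$ over $s_0$. Restrict the $S_R$ to the fiber over
$s_0$. Then $a$ lies above all their critical values, and the only critical
value of $S_0$ is $0$. For $T>a/\kappa$, Lemma~\ref{lem:vanishing} would give
$H(S_0,a)=0$, which is false.

Apply the claim with $v=\p_{\theta_i}$, $i\ge1$, and $\cos ks_0=0$. It shows
that $A\p_{\theta_i}$ is not a multiple of $\p_{\theta_0}$. By
\eqref{eq:permutes}, $A$ preserves the line $\RR\p_{\theta_0}$, and so
$\bar A\,\Pi\subset\Pi$. This inclusion is automatic if $n=0$. Now apply the
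claim with $v=v_0$. By \eqref{eq:zeta}, every real line in $\Pi$ is annihilated
by $z$ for some $s_0$. Hence $\bar A\,\Pi$ lies in no line, and $\bar A|_\Pi$ is
invertible.

\step{5}{The winding number}
From now on $v=v_0$. As a map $\widetilde V/G\to\CC^*$, the field $v_0$ is
homotopic to $e^{ils}$, so its degree along any loop is a multiple of $l$. By
Step~4 the same is true of $\bar A\,v_0\circ\varphi^{-1}$. The part of
$\widehat V$ over $C$ deformation retracts to $C$, and on it the function
\[
  g=e^{-iks}\,\bar A\,v_0\circ\varphi^{-1}
\]
is bounded away from zero. Thus $g$ is homotopic to $e^{ids}$ for an integer
$d\equiv-k\pmod l$.

By \eqref{eq:zeta} and \eqref{eq:drift}, we have $\zeta=Rg+O(1)$ on $\Lambda_R$
over $C$. So there is an $R_0$ such that, for all $R\ge R_0$, the function
$\zeta$ has no zero on this set and is homotopic there to $e^{ids}$ as a map to
$\CC^*$. In particular $0$ is a regular value of $S_R|_{C\times\RR^N}$ for
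$R\ge R_0$.

Let $F=S_{R_0}|_{C\times\RR^N}$. The critical values of $F$ are determined by
$\Lambda_{R_0}$ and do not depend on $T$. Taking $T$ large, we obtain $H(F,0)=0$
from Lemma~\ref{lem:vanishing}. On $\{\p_\eta F=0\}$ the function $F+i\,\p_sF$
is $\zeta$ with its imaginary part multiplied by $k$, so
Lemma~\ref{lem:winding} gives $d=0$. Therefore $l$ divides $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The contact condition, part~(1) and the filling of $\xi_1$ were obtained in
\S\ref{subsec:elementary}. Proposition~\ref{prop:nonfillable} completes
part~(3). The structures are homotopic by Lemma~\ref{lem:homotopy}. If $\xi_k$
and $\xi_l$ are contactomorphic, then Proposition~\ref{prop:divides}, applied to
the contactomorphism and to its inverse, gives $k=l$. This proves part~(2).
\end{proof}

\end{document}
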